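\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{thm}{section}
\numberwithin{lem}{section}
\numberwithin{prop}{section}
\numberwithin{cor}{section}
\numberwithin{equation}{section}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\zt{\zeta}
\def\om{\omega}
\def\pa{\partial}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\ZZ{\mathbb Z}
\def\HH{\mathcal H}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\Z{\mathcal Z}
\def\mm{\mathfrak m}
\def\tm{\tilde t}
\def\<{\langle}
\def\>{\rangle}
\begin{document}
\title{Multiple $t$-Values with a Bounded Number of Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Call a string of 1's, 2's and 3's reduced if it does not begin with 1 and
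no 1 in it is immediately followed by 2. We prove that every multiple
$t$-value of depth $k$ with $j$ arguments equal to 1 is a rational linear
combination of the multiple $t$-values of reduced strings with at most $j$
ones and at most $k$ odd entries, and that the reduced values are
motivically independent. This gives, for all $n$ and $j$, the exact motivic
dimension of the span of the weight-$n$ multiple $t$-values with at most
$j$ ones; as $j$ grows it rises from the $n$th Padovan number to the $n$th
Fibonacci number. We give a necessary and sufficient condition for a
motivic multiple $t$-value to be a combination of multiple zeta values.
We also prove a modified form of the basis conjecture of Kaneko and
Tsumura, and show that the motivic independence predicted by the original
form holds asymptotically in each depth.
\end{abstract}

\section{Introduction}
For positive integers $i_1,\dots,i_k$ with $i_1>1$, the multiple $t$-value
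of depth $k$ and weight $i_1+\dots+i_k$ is
\[
t(i_1,\dots,i_k)=\sum_{\substack{n_1>\dots>n_k\ge 1\\ \text{$n_p$ odd}}}
\frac1{n_1^{i_1}\cdots n_k^{i_k}} .
\]
Dropping the parity condition gives the multiple zeta value
$\zt(i_1,\dots,i_k)$. Let $\T_n$ and $\Z_n$ be the rational vector spaces
spanned by these two kinds of numbers in weight $n$. M. E. Hoffman
\cite{H} wrote every multiple $t$-value in terms of alternating multiple
zeta values and tabulated the results through weight 7. In that range he
obtained $\dim\T_n\le F_n$, the $n$th Fibonacci number, and he conjectured
equality for all $n\ge2$. The expected dimension of $\Z_n$ is the much
smaller Padovan number $P_n$, the coefficient of $q^n$ in
$(1-q^2-q^3)^{-1}$.
\par
The difference comes from the arguments equal to 1. T. Murakami \cite{Mu}
proved that the multiple $t$-values with no such argument lie in $\Z_n$,
and that those with arguments 2 and 3 span $\Z_n$; an explicit formula for
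the first statement was given by S. Charlton, Hoffman and N. Sato
\cite{CHS}. At the other extreme, Charlton \cite{C} proved that a set of
$F_n$ multiple $t$-values, with no limit on the number of ones, is
motivically independent.
\par
In this paper we treat every number of ones. Call a string of 1's, 2's and
3's \emph{reduced} if it does not begin with 1 and no 1 in it is
immediately followed by 2. We show that any multiple $t$-value can be
written in terms of reduced ones without increasing the number of ones,
and using no more odd arguments than its depth (Corollary \ref{real}
below). For instance, the tables of \cite{H} give
\begin{align*}
t(4,1)&=4t(2,2,1)+3t(3,2)-t(2,3),\\
t(2,1,2)&=t(2,3)-\frac52t(3,2).
\end{align*}
The number $b_{n,j}$ of reduced strings of weight $n>0$ with exactly $j$
ones is given by
\begin{equation}
\label{gf}
\sum_{n,j}b_{n,j}q^ns^j=\frac{q^2+q^3}{1-q^2-q^3-sq(1-q^2)} .
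\end{equation}
So if $\T_{n,j}$ is spanned by the weight-$n$ multiple $t$-values with at
most $j$ ones, then
\begin{equation}
\label{bound}
\dim\T_{n,j}\le b_{n,0}+b_{n,1}+\dots+b_{n,j}.
\end{equation}
For motivic values we prove that this is an equality. The right-hand side
is $P_n$ for $j=0$, which is Murakami's case, and $F_n$ for $j=n-2$. In
weight 7 it takes the values $3,6,10,11,12,13$. More precisely, we
identify these spaces inside the motivic alternating multiple zeta values,
and find that counting ones induces the filtration by ramification at 2
studied by C. Glanois \cite{Gl}.
\par
The second example above is a combination of multiple zeta values although
it has an argument 1. Charlton \cite{C} found infinite families of such
values and asked for a characterization. C. Xu and J. Zhao
\cite{XZ1,XZ2} found more families and settled the motivic question
through depth 3. Theorem \ref{desc} gives a criterion in all depths: a
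motivic multiple $t$-value is a combination of multiple zeta values if and
only if, for each argument 1, the $t$-value of the string following it is
divisible by $\pi^2$.
\par
M. Kaneko and H. Tsumura \cite{KT} conjectured that the products
\begin{equation}
\label{kt}
t(2)^at(v_1,\dots,v_k),\qquad\text{$v_p\ge3$ odd},\quad
2a+v_1+\dots+v_k=n,
\end{equation}
form a basis of $\Z_n$ (see also \cite[Conj. 2.4]{H}), and that Lyndon
words give polynomial generators. We prove both statements for motivic
values after each argument $2b+3$ is replaced by the string $3,\{2\}_b$ of
the same weight (Theorem \ref{block}); here $\{2\}_b$ stands for $b$
copies of 2. This result is an ingredient of our main theorem. We have not
been able to prove the conjecture for the products (\ref{kt}) themselves.
Z. Jin and J. Li \cite{JL} proved the motivic independence it requires in
depths 2 and 3. Theorem \ref{asym} shows that in any fixed depth the
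proportion of relations tends to 0 as the weight grows.
\par
All our spanning statements hold for the real numbers. Our independence
statements concern motivic values, and would need the period conjecture to
be transferred to the real ones.
\par
The results are stated in \S2. In \S3 we put the action of the motivic
derivations into a generating function. Strings without ones are treated
in \S4 by the 2-adic method of F. Brown \cite{Br}, and strings with ones
in \S5. The estimate for the products (\ref{kt}) is proved in \S6.

\section{Results on the algebra of multiple $t$-values}
An \emph{index} is a string $I=(i_1,\dots,i_k)$ of positive integers, and
$|I|$ is its weight. It is \emph{admissible} if it is empty or $i_1>1$.
Let $\U$ be the set of indices, including the empty one, whose entries are
odd and at least 3. For an index $u$ with odd entries, let $\be(u)$ be
obtained by keeping each 1 and replacing each entry $2b+3$ by $3,\{2\}_b$.
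Then
\begin{equation}
\label{bij}
(a,u)\longmapsto(\{2\}_a,\be(u))
\end{equation}
is a bijection onto the reduced indices from the pairs in which $a>0$ or
$u$ does not begin with 1. The first block of a nonempty reduced index has
generating function $(q^2+q^3)/(1-q^2)$ and each later block has
generating function $sq+q^3/(1-q^2)$, which gives Eq. (\ref{gf}).
\par
We now recall the facts we need about the graded algebra $\HH$ of motivic
alternating multiple zeta values; see \cite{DG,D,Br} and the account in
\cite[\S2]{Gl}. Our words are written in the opposite order to theirs.
The algebra $\HH$ is spanned by elements $[a_1\cdots a_n]$ of weight $n$,
with $a_p\in\{0,1,-1\}$, which multiply by the shuffle product and satisfy
$[0]=[1]=0$. The period homomorphism $\HH\to\R$ sends $[a_1\cdots a_n]$ to
\[
\int_{1>s_1>\dots>s_n>0}\om_{a_1}(s_1)\cdots\om_{a_n}(s_n),\qquad
\om_a=\frac{ds}{s-a},
\]
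whenever this converges. We identify the letter $a$ with the form $\om_a$
and extend the brackets multilinearly.
\par
Let $\tau=6\zt^{\mm}(2)$, whose period is $\pi^2$. There is an isomorphism
of graded algebras, compatible with the motivic coaction,
\[
\HH\cong\Q[\tau]\otimes\Q\<f_1,f_3,f_5,\dots\>,
\]
where the second factor has the shuffle product, $f_1=[-1]=\log^{\mm}2$,
and $f_m=\zt^{\mm}(m)$ for odd $m\ge3$. We fix one. The subalgebra
$\Z^{\mm}$ of motivic multiple zeta values is spanned by the monomials
without $f_1$. Write $f_u$ for the word $f_{u_1}\cdots f_{u_r}$, and
$\<X\>_u$ for the coefficient of $\tau^0f_u$ in $X\in\HH$. For a single
odd integer $m$, the functional $\<\cdot\>_m$ kills products of elements
of positive weight.
\par
Let $\pa_m$ be the $\Q[\tau]$-linear map that deletes a final letter $f_m$
and kills all other words, and put $\pa_u=\pa_{u_1}\cdots\pa_{u_r}$.
The coaction formula of A. B. Goncharov \cite{Go1} and Brown, combined
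with composition of paths and the symmetry $s\mapsto-s$, reads
\begin{equation}
\label{coact}
\pa_m[a_1\cdots a_n]=\sum_{p=0}^{n-m}
(\ka_{a_p}-\ka_{a_{p+m+1}})(a_{p+1}\cdots a_{p+m})\,
[a_1\cdots a_pa_{p+m+1}\cdots a_n].
\end{equation}
Here $a_0=1$, $a_{n+1}=0$, $\ka_0=0$, $\ka_1(w)=\<[w]\>_m$, and
$\ka_{-1}(w)$ is the value of $\ka_1$ on the word obtained from $w$ by
exchanging the letters $1$ and $-1$.
\par
Put
\[
x=2\om_0=\frac{2\,ds}s,\quad
y=-\om_1-\om_{-1}=\frac{2s\,ds}{1-s^2},\quad
\bar y=\om_{-1}-\om_1=\frac{2\,ds}{1-s^2},
\]
and let $z_i=x^{i-1}y$ and $z_I=z_{i_1}\cdots z_{i_k}$. The distribution
relation, which comes from the map $s\mapsto s^2$, says that
$[z_I]=\zt^{\mm}(I)$ for admissible $I$. For every index $I$, admissible
or not, define
\[
\tm(I)=\tm(z_I)=[z_{i_1}\cdots z_{i_{k-1}}x^{i_k-1}\bar y],\qquad
\tm(\emptyset)=1 .
\]
If $I$ is admissible, the period of $\tm(I)$ is $2^{|I|}t(I)$, by
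\cite[Lemma 5.1]{H}. In particular $\tm(I)\ne0$.
\par
Let $\M(n,j,d)$ be the span of the monomials $\tau^af_u$ of weight $n$
such that $u$ has at most $d$ entries, at most $j$ of them are 1, and
either $a>0$ or $u$ does not begin with 1. Our main result is the
following.
\begin{thm}
\label{main}
If $I$ is an admissible index of weight $n$ and depth $k$ with $j$ ones,
then $\tm(I)\in\M(n,j,k)$. For all $n,j,d\ge0$, a basis of $\M(n,j,d)$ is
given by the $\tm(R)$, where $R$ runs over the reduced indices of weight
$n$ with at most $j$ ones and at most $d$ odd entries.
\end{thm}
Taking periods gives the statement announced in \S1.
\begin{cor}
\label{real}
A multiple $t$-value of depth $k$ with $j$ ones is a rational linear
combination of values $t(R)$ of the same weight, with $R$ reduced and
having at most $j$ ones and at most $k$ odd entries. The bound
(\ref{bound}) holds for all $n\ge2$ and $j\ge0$, and it is an equality for
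motivic values.
\end{cor}
There is also a converse to Hoffman's expression \cite[Cor. 4.1]{H} of
multiple $t$-values by alternating multiple zeta values.
\begin{cor}
If $\xi$ is an alternating multiple zeta value of weight $n$ and depth
$k$, then $\pi^2\xi$ is a rational linear combination of values $t(R)$,
with $R$ reduced of weight $n+2$ and having at most $k$ odd entries.
\end{cor}
\begin{proof}
Up to sign, $\xi$ is the period of an element $X=[a_1\cdots a_n]$ with $k$
nonzero letters. Since $[0\cdots0]=0$, each nonzero term of
Eq. (\ref{coact}) deletes a nonzero letter. So $X$ involves only words
$f_u$ of length at most $k$, and $\tau X\in\M(n+2,k,k)$.
\end{proof}
Next is the criterion for a single value to lie in $\Z^{\mm}$. Call $J$ a
\emph{tail} of $I$ if $I=(I',1,J)$ for some $I'$; either $I'$ or $J$ may
be empty.
\begin{thm}
\label{desc}
Let $I$ be admissible. Then $\tm(I)\in\Z^{\mm}$ if and only if
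$\tm(J)\in\tau\HH$ for every tail $J$ of $I$.
\end{thm}
Our last two results concern the conjecture of Kaneko and Tsumura. A
nonempty index is \emph{Lyndon} if it is lexicographically smaller than
each of its nonempty proper final segments.
\begin{thm}
\label{block}
The products $\tm(2)^a\tm(\be(v))$, for $a\ge0$ and $v\in\U$, form a basis
of $\Z^{\mm}$. Further, $\Z^{\mm}$ is the polynomial algebra on $\tm(2)$
and the $\tm(\be(v))$ with $v\in\U$ Lyndon.
\end{thm}
The second statement is a counterpart of Brown's theorem on the values
$\zt^{\mm}$ of Lyndon words in 2 and 3 \cite[\S8]{Br}. The motivic form of
the original conjecture amounts to the linear independence modulo $\tau$
of the $\tm(v)$, $v\in\U$.
\begin{thm}
\label{asym}
Let $N$ be the number of $v\in\U$ of weight $n$ and depth $k\ge1$. The
corresponding $\tm(v)$ span, modulo $\tau$, a space of dimension at least
$(1-2k^{7/2}n^{-1/2})N$.
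\end{thm}

\section{Derivations and a generating function}
For a word $w$ in $x,y$ of odd length $m$, put $\ga(w)=\<[w]\>_m$. If $w$
ends in $y$, put also $\bar\ga(w)=\<\tm(w)\>_m$. Since $\ga$ kills shuffle
products, $\ga(x^m)=0$, and by the antipode of the shuffle algebra $\ga$
takes the same value on a word and on its reverse. Let $\chi(x)=0$ and
$\chi(y)=1$. The next formula is, in different notation, due to Murakami
\cite{Mu} and Charlton \cite{C}.
\begin{lem}
\label{cut}
Let $w=w_1\cdots w_n$ be a word in $x,y$ ending in $y$, let $w_0=y$, and
let $m\le n$ be odd. Then $\pa_m\tm(w)$ equals
\begin{multline}
\label{cuteq}
\sum_{p=0}^{n-m-1}(\chi(w_p)-\chi(w_{p+m+1}))\ga(w_{p+1}\cdots w_{p+m})\,
\tm(w_1\cdots w_pw_{p+m+1}\cdots w_n)\\
+\chi(w_{n-m})\bar\ga(w_{n-m+1}\cdots w_n)\,\tm(w_1\cdots w_{n-m}).
\end{multline}
\end{lem}
\begin{proof}
Apply Eq. (\ref{coact}). Exchanging $\om_1$ and $\om_{-1}$ fixes $x$ and
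$y$ and changes the sign of $\bar y$. For $p<n-m$ the deleted word does
not contain $\bar y$, so on it $\ka_1=\ka_{-1}=\ga$; this gives the sum.
For $p=n-m$ the deleted word ends in $\bar y$, so the coefficient is
$a_p\bar\ga(w_{n-m+1}\cdots w_n)$. Multiplying each $\om_a$ by $a$ sends
$x$ to $0$ and $y$ to $\bar y$, which gives the last term.
\end{proof}
Form the noncommutative series
\[
G=\sum_I\tm(I)z_I,
\]
summed over all indices. Let $\psi_m=\sum\ga(w)w$ and
$\phi_m=\sum\bar\ga(w)w$, the sums being over words of length $m$, which
in the second sum end in $y$. Let $\de_m$ be the derivation of
$\Q\<x,y\>$ with
\[
\de_m(x)=\psi_mx-x\psi_m,\qquad\de_m(y)=0,
\]
and put $L_m(X)=\de_m(X)+X\phi_m$. Both $\de_m$ and $L_m$ preserve
$\Q\<z_1,z_2,\dots\>$. They act on the words in $G$, while $\pa_m$ acts on
the coefficients.
\begin{lem}
\label{gen}
We have $\pa_mG=L_mG$ for all odd $m$. In particular,
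\begin{equation}
\label{d1}
\pa_1G=2Gy-yG .
\end{equation}
\end{lem}
\begin{proof}
Applied to a word ending in $y$, the map $\de_m$ inserts $\psi_m$ between
consecutive letters $a,b$ with coefficient $\chi(a)-\chi(b)$, inserts it
before the first letter $b$ with coefficient $1-\chi(b)$, and inserts
nothing at the end. So the coefficient of $w$ in $L_mG$ is
(\ref{cuteq}). For $m=1$ we have $\psi_1=-y$ and $\phi_1=y$, whence
$\de_1(X)=Xy-yX$.
\end{proof}
For admissible $I$, Eq. (\ref{d1}) says that $\pa_1\tm(I)$ is $2\tm(I')$
if $I=(I',1)$, and is $0$ if $I$ does not end in 1. This is Charlton's
motivic form of Hoffman's derivation \cite[Conj. 2.1]{H}.
\par
Now let $w=z_I$ with $I$ admissible and nonempty, and extend $w$ by
$w_0=y$ and $w_{n+1}=x$. Call two equal adjacent letters of the extended
word a \emph{double}. The doubles $yy$ correspond to the ones in $I$, and
the total number of doubles is
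\[
e(I)=|i_1-2|+\dots+|i_k-2| .
\]
For reduced $I$ this is the number of odd entries. The \emph{window} of
the $p$th term of (\ref{cuteq}) is $w_p\cdots w_{p+m+1}$, where the last
term counts as $p=n-m$. Each term deletes the interior of its window.
\begin{lem}
\label{window}
Let $I$ be admissible. Every nonzero term of (\ref{cuteq}) is a multiple
of $\tm(I')$, where $I'$ is admissible, has smaller depth than $I$, and
has no more ones than $I$. The difference $e(I)-e(I')$ is the number of
doubles in the window, and it is odd. If all entries of $I$ are 2 or 3,
then so are those of $I'$.
\end{lem}
\begin{proof}
In a nonzero term the two end letters of the window are different. For
$p=0$ this makes the new word empty or begin with $x$, and for $p>0$ it
begins with $w_1=x$. The depth drops because $\ga(x^m)=0$. The deletion
removes the doubles in the window, and it creates no double and no string
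$xxx$. Finally, the window has an even number $m+1$ of adjacent pairs, and
an odd number of them are unequal because its ends differ. Hence an odd
number are doubles.
\end{proof}
\begin{prop}
\label{contain}
If $I$ is admissible of weight $n$ and depth $k$ with $j$ ones, then
$\tm(I)\in\M(n,j,\min(k,e(I)))$.
\end{prop}
\begin{proof}
Suppose that $\tau^af_u$ occurs in $\tm(I)$, with $u=(u_1,\dots,u_r)$.
Then $\pa_u\tm(I)\ne0$, so $r\le\min(k,e(I))$ by Lemma \ref{window}. No
$\pa_m$ increases the number of ones and $\pa_1$ lowers it, so $u$ has at
most $j$ ones. If $a=0$ and $u_1=1$, then
$\pa_{u_2}\cdots\pa_{u_r}\tm(I)$ is a nonzero combination of elements
$\tm(I')$ with $I'$ admissible of weight 1. But there is no such index.
\end{proof}

\section{Multiple $t$-values without ones}
We use two known evaluations. If $a+b+1=r$ and $m=2r+1$, then
\begin{align}
\label{zag}
\<\zt^{\mm}(\{2\}_b,3,\{2\}_a)\>_m&=
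2(-1)^r\left[\binom{2r}{2b}-(1-2^{-2r})\binom{2r}{2b+1}\right],\\
\label{mur}
\<\tm(\{2\}_b,3,\{2\}_a)\>_m&=2(-1)^{r+1}(2-2^{-2r})\binom{2r}{2b+1}.
\end{align}
The first is the leading coefficient in D. Zagier's formula \cite{Za},
lifted to motivic values in \cite[Thm. 4.3]{Br}. The second is the leading
coefficient in Murakami's formula \cite[Thm. 3]{Mu}, lifted in the same
paper. Modulo $2\ZZ$, both are congruent to
\begin{equation}
\label{cb}
(-1)^r2^{1-2r}\binom{2r}{2b+1}=\nu_m\frac{(-1)^r}{2b+1}\binom{2r-1}{2b},
\quad\text{where }\nu_m=2^{2-2r}r,
\end{equation}
and this number is unchanged when $a$ and $b$ are exchanged. Expanding the
product $[x][(xy)^r]=0$ and summing Eq. (\ref{zag}) over $b$ gives
\begin{equation}
\label{edge}
\ga((xy)^rx)=-2\sum_{a+b=r-1}\<\zt^{\mm}(\{2\}_b,3,\{2\}_a)\>_m=2(-1)^r.
\end{equation}
Let $\ZZ_{(2)}$ be the ring of rationals with odd denominator, whose
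elements we call even or odd according to their numerator. Note that
$2/\nu_m\in2\ZZ_{(2)}$. The cancellation in the next proof is the one used
by Brown and by Murakami.
\begin{lem}
\label{twoadic}
Let $I$ have entries 2 and 3, with $\ell$ threes, and let $m=2r+1\ge3$.
Apart from terms with fewer than $\ell-1$ threes,
\[
\pa_m\tm(I)=\nu_m\sum_{I'}c_m(I,I')\tm(I'),\qquad c_m(I,I')\in\ZZ_{(2)},
\]
where $I'$ has entries 2 and 3, with $\ell-1$ threes. The number
$c_m(I,I')$ is even unless $I=(J,I')$ for some $J$ of weight $m$, and it
is odd if $I=(3,\{2\}_{r-1},I')$.
\end{lem}
\begin{proof}
By Lemma \ref{window} we need only consider windows with exactly one
double, which must be $xx$. If the double is at an end of the window, the
interior is $(xy)^rx$, and the coefficient is in $2\ZZ$ by
Eq. (\ref{edge}). The other such windows are
\[
A_b=y(xy)^bxxy(xy)^ax\quad\text{and}\quad B_b=xy(xy)^bxxy(xy)^a,
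\qquad a+b=r-1.
\]
Modulo $2\ZZ$ the coefficient of a window $A_b$ is the number (\ref{cb}).
This follows from Eq. (\ref{zag}) if $p<n-m$, and from Eq. (\ref{mur}) if
$p=n-m$. As $B_b$ is the reverse of $A_a$, its coefficient is congruent to
the negative of that number.
\par
The extended word contains no $yy$. Hence, for $1\le p\le n-m$, there is a
window $A_b$ at $p$ if and only if there is a window $B_b$ at $p-1$. These
two terms leave the same word, so they cancel modulo $2\ZZ$. What remains
is at most one window $A_b$ at $p=0$, and it deletes an initial segment
$(\{2\}_b,3,\{2\}_a)$ of $I$. By Eq. (\ref{cb}) its coefficient divided by
$\nu_m$ lies in $\ZZ_{(2)}$, and is odd for $b=0$.
\end{proof}
For $u,v\in\U$ of the same weight, with $u=(u_1,\dots,u_\ell)$, define
\[
c(v,u)=\frac{\<\tm(\be(v))\>_{(u_\ell,\dots,u_1)}}
{\nu_{u_1}\cdots\nu_{u_\ell}} .
\]
\begin{prop}
\label{tri}
If $u$ is longer than $v$, then $c(v,u)=0$. If they have the same length,
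then $c(v,u)\in\ZZ_{(2)}$; it is odd if $u=v$, and even if $u>v$
lexicographically. Consequently the square matrix
$(\<\tm(\be(v))\>_u)$, indexed by the elements of $\U$ of a given weight,
is invertible.
\end{prop}
\begin{proof}
The number $e(\be(v))$ is the length of $v$, so the first statement
follows from Proposition \ref{contain}. Suppose both lengths are $\ell$,
and apply $\pa_{u_1},\dots,\pa_{u_\ell}$ in turn to $\tm(\be(v))$. The
terms omitted in Lemma \ref{twoadic} have too few threes to survive, so
\[
c(v,u)=\sum c_{u_1}(I_0,I_1)\cdots c_{u_\ell}(I_{\ell-1},I_\ell),
\]
summed over chains with $I_0=\be(v)$ and $I_\ell=\emptyset$. A summand can
be odd only if it comes from a factorization
$\be(v)=(J_1,\dots,J_\ell)$ in which $J_p$ has weight $u_p$ and exactly
one 3. There is at most one such factorization. For $u=v$ it is the
factorization into the blocks $\be(v_p)$, and the summand is odd. In
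general $(J_1,\dots,J_p)$ must end before the $(p+1)$st block, since that
block begins with 3. Thus $u_1+\dots+u_p\le v_1+\dots+v_p$ for all $p$,
which implies $u\le v$. So the matrix $(c(v,u))$ is block triangular by
length, and its diagonal blocks have odd determinant.
\end{proof}
\begin{proof}[Proof of Theorem \ref{block}]
By Proposition \ref{contain} the $\tm(\be(v))$ lie in $\Z^{\mm}$, and
$\tm(2)$ is a nonzero rational multiple of $\tau$. By Proposition
\ref{tri} the $\tm(\be(v))$ give a basis of $\Z^{\mm}/\tau\Z^{\mm}$. Hence
they form a basis of the graded free $\Q[\tau]$-module $\Z^{\mm}$.
\par
For the second statement we use three standard facts
\cite[Thms. 3.1, 5.1, 6.1]{Re}. Lie polynomials are orthogonal to shuffle
products of nonempty words. For each Lyndon word $u$ there is a Lie
polynomial $\sum_{u'}\lambda(u,u')u'$, with integer coefficients and
$\lambda(u,u)=1$, involving only rearrangements $u'\ge u$ of $u$. And a
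shuffle algebra is the polynomial algebra on its Lyndon words.
\par
Fix a weight $n>2$. By the first fact, for each Lyndon $u\in\U$ of weight
$n$ the number $\sum_{u'}\lambda(u,u')c(v,u')$ is the value at
$\tm(\be(v))$ of a linear functional that kills products. Let $u$ and $v$
run over the Lyndon words. By Proposition \ref{tri} this number is zero
if $u$ is longer than $v$; for equal lengths it is odd if $u=v$ and even
if $u>v$. Hence the $\tm(\be(v))$ with $v$ Lyndon are independent modulo
products. By the third fact $\Z^{\mm}$ is a polynomial algebra with
exactly this many generators of weight $n$, and the result follows.
\end{proof}

\section{Multiple $t$-values with ones}
The next lemma relates the last $f_1$ of a monomial to the tails of an
index. For $u=(u_1,\dots,u_r)$ put $L_u=L_{u_r}\cdots L_{u_1}$ and
$\de_u=\de_{u_r}\cdots\de_{u_1}$. Since each $\pa_m$ commutes with each
$L_{m'}$, Lemma \ref{gen} gives $\pa_uG=L_uG$. Keeping only the
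coefficients of weight zero, we get
\begin{equation}
\label{lone}
L_u(1)=\sum_{|J|=|u|}\<\tm(J)\>_uz_J .
\end{equation}
Let $g_u(I)\in\HH$ be the coefficient of $z_I$ in $\de_uG$, so that
$g_\emptyset(I)=\tm(I)$.
\begin{lem}
\label{peel}
For $u\in\U$ and admissible $I$,
\begin{equation}
\label{peeleq}
\pa_1\pa_u\tm(I)=2\sum_{I=(I',1,J)}\ \sum_{u',u''}
\<\tm(J)\>_{u''}\,g_{u'}(I'),
\end{equation}
where the inner sum is over the $2^r$ ways of dividing $u$ into
complementary subsequences. If $I=(1,J')$, the same formula holds after
subtracting $\pa_u\tm(J')$ from the right-hand side.
\end{lem}
\begin{proof}
We have $L_m(XY)=\de_m(X)Y+XL_m(Y)$ and $\de_m(y)=0$. Hence, by
Eq. (\ref{d1}),
\[
\pa_1\pa_uG=L_u(2Gy-yG)=2\sum_{u',u''}\de_{u'}(G)\,y\,L_{u''}(1)-y\,\pa_uG.
\]
Now use Eq. (\ref{lone}) and $y=z_1$, and take the coefficient of $z_I$.
\end{proof}
Note that $\<\tm(J)\>_{u''}=0$ unless $|u''|=|J|$. So a tail of weight
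greater than $|u|$ contributes nothing to Eq. (\ref{peeleq}), and a tail
of weight $|u|$ contributes $2\<\tm(J)\>_u\tm(I')$.
\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{contain} gives the first statement, and shows that the
proposed basis lies in $\M(n,j,d)$. By the bijection (\ref{bij}) it has
$\dim\M(n,j,d)$ elements. It remains to show that the $\tm(R)$ with $R$
reduced of weight $n$ are linearly independent, which we do by induction
on $n$.
\par
Suppose $\sum_Rc_R\tm(R)=0$, and that some $R$ with $c_R\ne0$ contains a
1. Let $h$ be the least weight of a tail of any such $R$. A tail of weight
$h$ of such an $R$ contains no 1 and does not begin with 2, so it is
$\be(v)$ for some $v\in\U$. For $u\in\U$ of weight $h$, applying
$\pa_1\pa_u$ to the relation gives
\[
\sum_{R'}\Biggl(\sum_{v\in\U,\ |v|=h}c_{(R',1,\be(v))}
\<\tm(\be(v))\>_u\Biggr)\tm(R')=0,
\]
where $R'$ runs over the nonempty reduced indices of weight $n-h-1$. By
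induction every inner sum is zero. This holds for all $u$, so Proposition
\ref{tri} shows that every $c_{(R',1,\be(v))}$ is zero, contrary to the
choice of $h$.
\par
Thus the relation involves only indices with entries 2 and 3. Their values
$\tm(R)$ form a basis of $\Z^{\mm}$ by Murakami's theorem
\cite[Thm. 2]{Mu}, in the motivic form proved there. So all the $c_R$ are
zero.
\end{proof}
\begin{proof}[Proof of Theorem \ref{desc}]
Looking at the last $f_1$ in each monomial, we see that $X\in\Z^{\mm}$ if
and only if $\pa_1\pa_uX=0$ for all $u\in\U$. Call $J$ \emph{null} if
$\<\tm(J)\>_u=0$ for all $u\in\U$. If every tail of $I$ is null, then
$\tm(I)\in\Z^{\mm}$ by Lemma \ref{peel}. Otherwise let $J$ be the shortest
tail that is not null, write $I=(I',1,J)$, and choose $u\in\U$ with
$\<\tm(J)\>_u\ne0$. Only this tail contributes to Eq. (\ref{peeleq}), and
$I'$ is admissible, so
\[
\pa_1\pa_u\tm(I)=2\<\tm(J)\>_u\tm(I')\ne0 .
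\]
Hence $\tm(I)\in\Z^{\mm}$ if and only if all tails of $I$ are null.
\par
Clearly $J$ is null if $\tm(J)\in\tau\HH$. Conversely, suppose all tails
of $I$ are null. We show that $\tm(J)\in\tau\HH$ for each tail $J$, by
induction on its length. The tails of $J$ are tails of $I$. So by Lemma
\ref{peel}, for $u\in\U$ the element $\pa_1\pa_u\tm(J)$ is $0$ if $J$ is
admissible, and is $-\pa_u\tm(J')\in\tau\HH$ if $J=(1,J')$. Thus every
monomial of $\tm(J)$ containing $f_1$ is divisible by $\tau$. The other
monomials are divisible by $\tau$ because $J$ is null.
\end{proof}
For example, the tails $(2)$, $(4)$ and $(2,2)$ account for the entries
$t(3,1,2)$, $t(2,1,4)$ and $t(2,1,2,2)$ of \cite[Appendix A]{H}, which
involve no alternating values, while the tail $(3)$ excludes $t(2,1,3)$
and $t(3,1,3)$. Here are some families of unbounded depth; for earlier
results on the first of them see \cite{C,XZ1}.
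\begin{cor}
Let $a,b$ be positive even integers and $r\ge1$, and let $J$ be one of
\[
(\{a\}_r),\qquad(\{a\}_r,b,\{a\}_r),\qquad(\{a,b\}_r,a).
\]
If $I'$ is any nonempty index without ones, then $t(I',1,J)$ is a rational
linear combination of multiple zeta values.
\end{cor}
\begin{proof}
We must show that $\tm(J)\equiv0$ modulo $\tau$. In $\HH/\tau\HH$,
iterated integrals between any two of the points $0,\pm1,\infty$ are
defined independently of the path, obey the rule for composition of paths,
and are invariant under $s\mapsto-s$ and $s\mapsto1/s$ \cite[\S5]{DG}. The
harmonic product also holds there \cite{Go2}.
\par
Let $J=(j_1,\dots,j_k)$, $k\ge1$, be any index with even entries. The map
$s\mapsto-s$ shows that a word in $x,y,\bar y$ with exactly one $\bar y$
has integral zero from $0$ to $\infty$. By composition of paths, the
integral defining $\tm(J)$ may therefore be started at $\infty$ instead of
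$0$. The substitution $s\mapsto1/s$ takes $x,y,\bar y$ to
$-x,x+y,\bar y$. Hence $\tm(J)\equiv(-1)^k\tm^\star(J)$, where $\tm^\star$
is the sum of the values obtained by replacing any set of commas by plus
signs. The antipode identity of the harmonic algebra,
$\sum_p(-1)^p\tm^\star(j_p,\dots,j_1)\tm(j_{p+1},\dots,j_k)\equiv0$,
becomes
\[
\sum_{p=0}^k\tm(j_p,\dots,j_1)\tm(j_{p+1},\dots,j_k)\equiv0 .
\]
(This is a motivic counterpart, modulo $\tau$, of the symmetry theorem of
Charlton and Hoffman \cite{CH}.) For $J=(a)$ and for each $J$ in the list,
the terms $p=0$ and $p=k$ add up to $2\tm(J)$. Every other term has a
factor whose index is $(a)$ or a shorter member of the list, so the claim
follows by induction.
\end{proof}

\section{Multiple $t$-values with odd arguments}
Let $m\ge3$. Every term of $L_m$ raises the depth, and we now need the
terms that raise it by exactly one. Since $\ga$ kills shuffle products,
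$\psi_m$ is a Lie polynomial. As $\ga(z_m)=1$, its part of depth one is
\[
(\operatorname{ad}x)^{m-1}(y)=\sum_{a+b=m-1}(-1)^b\binom{m-1}{b}x^ayx^b .
\]
The corresponding part of $\de_m$ is the derivation $D_m$ given by
\begin{equation}
\label{dm}
D_m(z_i)=\sum_{a+b=m-1}(-1)^a\binom{m-1}{a}(z_{a+1}z_{b+i}-z_{b+i}z_{a+1}).
\end{equation}
From $y+\bar y=-2\om_1$ we get $\tm(m)=(2^m-1)\zt^{\mm}(m)$, so the part
of $\phi_m$ of depth one is $(2^m-1)z_m$.
\par
We have $D_m(z_1)=0$, and for even $i$ every word in Eq. (\ref{dm})
contains a letter with even subscript. So $D_m$ acts on
$\Q\<z_3,z_5,\dots\>$, regarded as the quotient in which $z_1$ and the
$z_i$ with $i$ even are set to zero.
\begin{proof}[Proof of Theorem \ref{asym}]
We may assume $N>0$. Let $V$ be the real vector space with orthonormal
basis $z_u$, for $u\in\U$ of weight $n$ and depth $k$. For $1\le p\le k$
define endomorphisms of $V$ by
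\begin{align*}
K_p(z_u)&=\frac1{2^{u_p}-1}D_{u_p}(z_{u_1}\cdots z_{u_{p-1}})\,
z_{u_{p+1}}\cdots z_{u_k},\\
E_p(z_u)&=(2^{u_p}-1)(z_u+K_p(z_u)).
\end{align*}
By the preceding remarks, $E_k\cdots E_1(z_u)$ is the component of
$L_u(1)$ in $V$. So by Eq. (\ref{lone}) the matrix of $E_k\cdots E_1$ is
$(\<\tm(v)\>_u)$, and it suffices to bound the dimension of its kernel.
The map $K_p$ acts as $-1$ on $\ker(1+K_p)$. Computing the trace of
$K_p^*K_p$ in an orthonormal basis that extends one of this kernel, we
find
\begin{equation}
\label{hs}
\dim\ker(E_k\cdots E_1)\le\sum_{p=1}^k\dim\ker(1+K_p)
\le\sum_{p=1}^k\sum_u\|K_p(z_u)\|^2 .
\end{equation}
Since $K_1=0$, we may assume $k\ge2$. Write $u_p=2r_p+1$. We have
\[
\sum_a\binom{2r}{a}^2=\binom{4r}{2r}\le\frac{16^r}{\sqrt{2\pi r}}
\quad\text{and}\quad 2^{2r+1}-1\ge\frac74\,4^r\qquad(r\ge1).
\]
By Eq. (\ref{dm}), the vector $(2^{u_p}-1)K_p(z_u)$ is a sum of $2(p-1)$
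vectors, each with squared norm at most $\binom{4r_p}{2r_p}$. Hence
\[
\|K_p(z_u)\|^2\le\frac{64(p-1)^2}{49\sqrt{2\pi r_p}}
\le\frac{(p-1)^2}{\sqrt{r_p}} .
\]
Now $(r_1,\dots,r_k)$ runs over the compositions of $M=(n-k)/2$ into $k$
parts, and $k\le n/3\le M$. The proportion of them in which $r_p$ has a
given value $r$ is
\[
\binom{M-r-1}{k-2}\bigg/\binom{M-1}{k-1}\le\frac{k-1}{M-1}\le\frac kM .
\]
So the proportion with $r_p^{-1/2}>\lambda$ is at most $k/(M\lambda^2)$,
and the mean of $r_p^{-1/2}$ is at most
\[
\int_0^\infty\min\left(1,\frac{k}{M\lambda^2}\right)d\lambda
=2\sqrt{\frac kM}\le2\sqrt{\frac{3k}n}.
\]
As $\sum_p(p-1)^2\le k^3/3$, the right-hand side of (\ref{hs}) is less
than $2k^{7/2}n^{-1/2}N$.
\end{proof}
The factor $2^m-1$ is essential here. For multiple zeta values it is
replaced by 1, and already in depth 2 the relations coming from cusp forms
\cite{GKZ} number about $N/6$.
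\par
The motivic conjecture of Kaneko and Tsumura would follow if all the maps
$1+K_p$ were invertible. The absolute values in a column of $K_p$ add up
to less than $(p-1)/2$, so this is true for $p\le3$, the range covered by
\cite{JL}. For $p\ge4$ we do not know how to exclude the eigenvalue $-1$
in every weight.

\appendix
\section*{Appendix: Motivic dimensions in weight $\le10$}
The entry in row $n$ and column $j$ is $b_{n,0}+\dots+b_{n,j}$.
\[
\begin{array}{r|rrrrrrrrr}
n\backslash j&0&1&2&3&4&5&6&7&8\\ \hline
2&1\\
3&1&2\\
4&1&2&3\\
5&2&3&4&5\\
6&2&5&6&7&8\\
7&3&6&10&11&12&13\\
8&4&9&13&18&19&20&21\\
9&5&13&20&25&31&32&33&34\\
10&7&17&30&39&45&52&53&54&55
\end{array}
\]

\end{document}
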